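# Two Items Suffice: Catalog Size and the Complexity of Autobidding in GSP Sponsored Shopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen, Li and Nie proved that computing a $\gamma$-approximate autobidding equilibrium in GSP sponsored shopping is PPAD-hard for every fixed $\gamma<1$. Their bidders own very many items. We show that two items per bidder already make exact equilibria FIXP-complete and $1/61$-approximate equilibria PPAD-complete. With $k$ items per bidder, hardness extends to $\gamma=1-2k^{-1/10}$. A polynomial dependence on $k$ is necessary: for arbitrary auctions, we give a polynomial-time algorithm achieving $\gamma=1-1/(6k)$. These results hold under both budget and return-on-investment (ROI) constraints.

## 1. Introduction

### Model

We use the model of [DLPST, HLN]. There are $n$ bidders and $M$ explicitly listed items. Bidder $i$ owns at most $k$ items, with positive rational values $v_{i1}\ge v_{i2}\ge\cdots$. The first is its *top item*, and we write $v_i=v_{i1}$. The bidder chooses a multiplier $\alpha_i$ and bids $\alpha_iv_{ij}$.

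A *ranking* orders all items by nonincreasing bid. The *price* of an item is the highest bid of a lower-ranked item with a different owner, or zero if there is none. The click-through rates $c_1\ge c_2\ge\cdots\ge0$ vanish after the last slot. The item in position $p$ pays $c_p$ times its price and yields $c_p$ times its value. The auction is *flat* if $c_1=\dots=c_M=1$.

Ties are resolved by a distribution over rankings. Let $P_i$ and $V_i$ be the expected payment and value of bidder $i$.

- In the **budget model**, $\alpha_i\in[0,1]$, and the spending limit $Q_i$ is a budget $B_i>0$.
- In the **ROI model**, $\alpha_i\in[1,A]$ and $Q_i=V_i$. The cap is $A=1+\sum v_{ij}/\min v_{ij}$.

A bidder is *paced* if its multiplier is below its upper bound. Throughout, $\varepsilon=1-\gamma$. A *$\gamma$-equilibrium* satisfies $P_i\le Q_i$ for all bidders and $P_i\ge\varepsilon Q_i$ for paced bidders. It is *exact* if $\gamma=0$.

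### Best previous results

- Dütting et al. [DLPST] introduced the model and proved that ROI equilibria exist.
- Hansen, Li and Nie [HLN] proved, for both models, that exact computation is in FIXP and that approximation is in PPAD for rational $0<\gamma<1$. They proved PPAD-hardness in flat auctions for every fixed $\gamma<1$. Their gate bidders own at least $(2/\varepsilon)^{804}$ items for budgets and $4(2/\varepsilon)^{1425}$ items for ROI. The catalogs of their guard bidders grow with the circuit.
- Shimizu [Shi] proved FIXP-completeness for budgets. Huang, Liu and Yan [HLY] proved it for both models, with catalog size bounded by a universal constant.
- Huang, Liu, Yan and Wang [HLYW] gave exact polynomial-time algorithms when the number of bidders or slots is fixed.

I know of no previous polynomial-time approximation guarantee for unrestricted instances.

### New results

**Theorem 1 (hardness).** The following hold in both models, even for flat auctions.

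- **(a)** For $k=2$, computing an exact equilibrium is FIXP-complete.
- **(b)** For $k=2$, computing a $1/61$-equilibrium is PPAD-complete.
- **(c)** For rational $0<\varepsilon<1$ and $k\ge(2/\varepsilon)^{10}$, computing a $(1-\varepsilon)$-equilibrium is PPAD-complete. With unrestricted catalogs, it is PPAD-hard for $\varepsilon=M^{-1/10+\delta}$, for every fixed $0<\delta<1/10$.

**Theorem 2 (algorithms).** The following can be computed in time polynomial in the input size, together with an explicit distribution over rankings.

- **(a)** For arbitrary $n$, $k$ and click-through rates: a $(1-\frac1{4k})$-equilibrium for budgets, and a $(1-\frac1{6k})$-equilibrium for ROI.
- **(b)** For $k=1$: an exact equilibrium of any budget auction, and of any flat ROI auction.

Suppose PPAD $\ne$ FP. Then two is exactly the catalog size at which flat auctions become intractable. As $\gamma\to1$, the catalog size at which $\gamma$-approximation becomes intractable is $(1-\gamma)^{-\Theta(1)}$. The exponent lies between $1$ and $10$; I do not determine it.

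The membership claims in Theorem 1 follow from [HLN], so only hardness needs proof.

## 2. Tools for the algorithms

### A tractable fixed-point problem

Consider functions $f_1,\dots,f_n:[0,Y]^n\to\{0,1\}$ with three properties.

1. $f_i$ depends only on $y_1,\dots,y_{i+1}$.
2. $f_i=0$ when $y_i=0$, and $f_i=1$ when $y_i=Y$.
3. With the other coordinates fixed, $f_i$ changes value at most once as $y_{i+1}$ increases.

The dependence on $y_1,\dots,y_i$ is otherwise arbitrary. We use bisection guided by a parity, as in Chen and Deng [CD]. The point is that Property 3 makes this parity cheap to evaluate in any dimension.

**Lemma 3.** Suppose the properties hold on the grid $\{0,\dots,N\}^n$, with $Y=N$. Using $\mathrm{poly}(n,\log N)$ evaluations, one can find a point $z$ and, for each $i$, two points within $\ell_\infty$-distance $1$ of $z$ at which $f_i$ takes different values.

*Proof.* Work modulo $2$. Put $s_n=f_n$. For $i<n$ and a prefix $u$ of length $i$, define
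$$s_i(u)=\sum_{z=1}^N f_i(u,z)\,[s_{i+1}(u,z)+s_{i+1}(u,z-1)].\tag{1}$$
By backward induction, $s_i(u)=0$ if $u_i=0$, and $s_i(u)=1$ if $u_i=N$.

If $f_i(u,\cdot)$ is constant, then $s_i(u)$ equals that constant. Otherwise binary search finds its unique change, between $r$ and $r+1$, and (1) telescopes to $f_i(u,N)+s_{i+1}(u,r)$. This requires only one recursive call, so $s_i$ costs $O(n\log N)$ evaluations. The same bound holds for the partial sum $\Sigma(u,t)$ of (1) over $z\le t$, which also telescopes.

Binary search gives two adjacent points with different $s_1$. Suppose we have prefixes $u,u'$ of length $i<n$, at distance at most $1$, with $s_i(u)\ne s_i(u')$. Define
$$\Phi(t)=\Sigma(u,t)+\Sigma(u',t)+f_i(u,t)\,[s_{i+1}(u,t)+s_{i+1}(u',t)].$$
Then $\Phi(0)=0$ and $\Phi(N)=1$. Binary search finds $t$ with $\Phi(t)+\Phi(t-1)=1$.

This last sum has one term for each side of the square $\{u,u'\}\times\{t-1,t\}$. Each term is a value of $f_i$ on the square times the change of $s_{i+1}$ along that side. The sum vanishes if either function is constant on the square, so neither is. Continue with two corners at which $s_{i+1}$ differs.

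We end with two points at which $f_n$ differs. Either can serve as $z$, because its prefixes lie in all the chosen squares. ∎

**Lemma 4.** Suppose the properties hold on $[0,Y]^n$. Suppose also that each $f_i$ is evaluated by a polynomial-time procedure that inspects $y$ only through signs of rational affine forms, whose number and bit length are polynomial in the instance size. Then one can compute in polynomial time rational points $y$ and $w^{i,b}$, for all $i$ and $b\in\{0,1\}$, such that
$$f_i\big((1-\lambda)y+\lambda w^{i,b}\big)=b\qquad(0<\lambda\le1).$$
In particular, each $f_i$ takes both values arbitrarily near $y$.

*Proof.* Apply Lemma 3 with mesh $Y/N$ to obtain $z$ and witnesses $w^{i,b}$. Record the signs tested at all the witnesses, relaxing strict inequalities to weak ones. This linear system has polynomial size, with a bound independent of $N$. The point $z$ violates it by at most $2^{\mathrm{poly}}/N$.

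The least possible violation over $[0,Y]^n$ is the optimum of a polynomial-size linear program. It is therefore zero or at least $2^{-\mathrm{poly}}$. If $\log N$ is a large enough polynomial, it is zero. Let $y$ solve the system. On each stated segment, the tested forms have the same signs as at its witness. ∎

### Two facts about randomization

**Majorization.** Let $a_1\ge\dots\ge a_s$ and $b_1\ge\dots\ge b_s$, and suppose each suffix sum of $a$ is at most the corresponding suffix sum of $b$. Then some random permutation $\pi$ satisfies $\mathbb E\,a_{\pi(h)}\le b_h$ for all $h$. Equality holds if the totals agree.

Indeed, increase $a_1$ until the totals agree. The Hardy–Littlewood–Pólya theorem [MOA] then gives a doubly stochastic matrix taking $a$ to $b$. Linear programming and Birkhoff decomposition produce $\pi$ in polynomial time, with polynomial support.

**Coupling.** Our rankings combine several random choices, and the analysis uses only the marginal law of each choice. As in [HLN], we generate all the choices from one uniform random variable. The joint support then has polynomial size.

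## 3. Proof of Theorem 2

A bidder's first-ranked item pays at least as much as each of its other items. So it suffices to control that payment, at the loss of a factor $k$.

Once the bidders are ordered, the *earlier items* for $i$ are those owned by bidders $j<i$. We always put $y_{n+1}=0$.

### 3.1 Budgets

Choose distinct targets $t_i\in[B_i/(2k),\,2B_i/(3k)]$, and order the bidders so that $t_1>\dots>t_n$. Write $t(S)=\sum_{i\in S}t_i$.

We will make every top item pay at most $3t_i/2$ in expectation, and at least $t_i/2$ if its owner is paced. Each top item will precede its owner's other items. This gives $P_i\le B_i$ for all bidders and $P_i\ge B_i/(4k)$ for paced bidders.

**The fixed-point system.** Let $Y=1+\max_i v_i$. Given $y$, let the top bid of $i$ be $x_i=\min(y_i,v_i)$. Define:

- $r_i$ as one plus the number of earlier items bidding at least $x_i$;
- $q_i$ as one plus the number of earlier items bidding more than $x_i$;
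- $\tau_i$ as the maximum of $\min(x_i,y_{i+1})$ and all earlier bids below $x_i$.

Call $i$ *solvent* if some $S\subseteq\{l>i:v_l\ge x_i\}$ satisfies
$$c_{r_i}\tau_i+x_i\sum_{h=1}^{|S|}c_{r_i+h}\le t_i+t(S).\tag{2}$$
Informally, $i$ can afford its position by pooling with $S$. Since the targets decrease, only initial segments of the eligible list need testing.

Set $f_i=1$ exactly when $i$ is insolvent, or $y_i>\max(v_i,y_{i+1})$, or $y_i=Y$. Properties 1 and 2 are immediate. For Property 3, if $y_i\le v_i$ then $f_i$ is nondecreasing in $y_{i+1}$. If $y_i>v_i$, then $f_i=1$ for $y_{i+1}<y_i$, and $f_i$ is constant afterwards.

Take $y$ from Lemma 4. At nearby points, the value of $r_i$ lies between $q_i(y)$ and $r_i(y)$. Also, $\tau_i$ is lower semicontinuous. Since $f_i=0$ arbitrarily near $y$, we obtain:

**(A)** Every bidder is solvent at $y$, and $y_i\le\max(v_i,y_{i+1})$. In particular, every $y_i<Y$.

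Since $f_i=1$ arbitrarily near $y$, we obtain:

**(B)** Either $y_i\ge\max(v_i,y_{i+1})$, or $i$ is insolvent arbitrarily near $y$.

In the second case call $i$ *pressed*. Every paced bidder is pressed. Taking limits, a pressed bidder satisfies
$$x_i\sum_{h=0}^{|S|}c_{q_i+h}\ge t_i+t(S)\quad\text{for all }S\subseteq\{l>i:v_l>x_i\}.\tag{3}$$
If no earlier item bids exactly $x_i$, it also satisfies $c_{r_i}\tau_i\ge t_i$.

Call $i$ *leading* if $x_j\le x_i$ for all $j>i$.

**Claim 1.** Every pressed bidder is leading. Moreover, $y_i=\max_{j\ge i}x_j$ for all $i$.

*Proof.* Suppose $i$ is not leading. Let $j$ be the first bidder maximizing $x_j$ over $j>i$. Then $r_j\le q_i$ and $\tau_j\ge x_i$. Solvency of $j$ gives a set $S$ with
$$x_i\sum_{h=0}^{|S|}c_{q_i+h}\le t_j+t(S)<t_i+t(S).$$
This set is allowed in (3), so $i$ is not pressed.

For the second statement use backward induction. Statement (B) and the first part give $y_i\ge y_{i+1}$. Statement (A) gives $x_i\le y_i\le\max(x_i,y_{i+1})$. ∎

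For a leading bidder $i$, let $S_i=\{l_1<\dots<l_s\}$ be the shortest initial segment satisfying (2). By minimality,
$$x_i\sum_{h=a}^s c_{r_i+h}<\sum_{h=a}^s t_{l_h}\qquad(1\le a\le s).\tag{4}$$

**Claim 2.** Every member of $S_i$ has top bid $x_i$.

*Proof.* Otherwise let $l_a$ be the first with a smaller top bid. It is paced, hence pressed, and $q_{l_a}\ge r_i+a$. Applying (3) to $l_a$ and $\{l_{a+1},\dots,l_s\}$ contradicts (4). ∎

**A base distribution in which each top item pays at most its target.** Start by breaking ties by bidder index, then item index.

At each bid level, partition the leading bidders with that top bid into groups: repeatedly take the first remaining bidder $i$ together with $S_i$. By Claim 2, these are consecutive in the list of such bidders. The group's items at this level occupy consecutive positions starting at $r_i$.

If $S_i$ is empty, the top item pays $c_{r_i}\tau_i\le t_i$, by Claim 1. Otherwise $\tau_i=x_i$, and we put the group's top items ahead of its other items. By (2), (4) and majorization, they can be randomly ordered so that each pays at most its target in expectation.

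Now let $i$ be non-leading, and choose $j$ as in Claim 1. Then $j$ is leading. With $g=|S_j|+1$, its solvency gives
$$g\,c_{r_j+g-1}\,x_i\le t_j+t(S_j)\le g\,t_i.$$
At least $r_j+g-1$ items bid more than $x_i$. So the top item of $i$ pays at most $t_i$ in every ranking.

**Raising the payments of paced bidders.** Fix a level $x$ at which the set $U$ of paced bidders with top bid $x$ is nonempty. If all items bidding $x$ have one owner $i$, its top item already pays $c_{r_i}\tau_i\ge t_i$.

Otherwise let $q$ be the first position at this level. It equals $q_i$ for every $i\in U$, by Claim 1. Put $u=|U|$ and $u'=\max(1,u-1)$. Applying (3) to the first member of $U$ shows that the prefix sums of
$$(xc_q,\dots,xc_{q+u-1})$$
dominate those of the targets in $U$. In particular, the first $u'$ entries sum to at least $t(U)/2$.

Choose a random $s\in\{0,\dots,u'\}$, supported on two consecutive integers, so that the numbers $e_h=\Pr[s\ge h]\,xc_{q+h-1}$ sum to $t(U)/2$. Their prefix sums dominate those of $(t_i/2)_{i\in U}$, and the totals agree. Majorization gives a random order $\pi$ of $U$, which we take independent of $s$, with $\mathbb E\,e_{\pi(i)}=t_i/2$.

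Move the top items of the first $s$ bidders in this order to the front of the level. Each moved item has a competing bid $x$ behind it, because $s\le u'$. Thus the event of being moved contributes exactly $t_i/2$ to the expected payment of $i$'s top item.

An unmoved item pays no more than in the base ranking. Performing this step at every level therefore gives both required bounds. ∎

### 3.2 ROI

Order the bidders so that $v_1\ge\dots\ge v_n$. Now $y_i$ is the top bid of $i$, and $Y=y_0=Av_1+1$.

An *insertion* for $i$ merges its items, in order, into the sorted list of earlier items, consistently with the bids. It is specified by their positions $r_1<r_2<\cdots$ in the merged list. Let $d$ be the highest earlier bid behind the top item, or zero. Define
$$W=\sum_jc_{r_j}v_{ij},\qquad p=c_{r_1}\max\{d,\min(y_i,y_{i+1})\}.$$
The *default* insertion puts each item behind all tied earlier items. It minimizes both $W$ and $p$.

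Set $f_i=0$ if $y_i<v_i$. Otherwise set $f_i=1$ exactly when $y_i>\min(Av_i,y_{i-1})$ or the default insertion has $3kp\ge W$. Since $p$ is nondecreasing in $y_{i+1}$ and $W$ is independent of it, Lemma 4 applies.

At the resulting $y$, the nearby value $1$ gives $y_i\ge v_i$. The nearby value $0$ then gives $y_i\le\min(Av_i,y_{i-1})$, using $y_{i-1}\ge v_{i-1}\ge v_i$ when $y_i=v_i$.

The default insertions along the segments of Lemma 4 remain valid at $y$. For a fixed insertion, $p$ and $W$ are continuous. We therefore obtain the following insertions explicitly.

- **If $y_i>v_i$, some insertion has $3kp\le W$.** Moreover $y_{i+1}<y_i$, because at nearby points $3kp<W\le kc_{r_1}v_i$, which forces $\min(y_i,y_{i+1})\le v_i/3$.
- **If $y_i<Av_i$, some insertion has $3kp\ge W$.** Either this follows by taking a limit, or $y_i=y_{i-1}$. In the latter case, put the top item ahead of a tied earlier item, so that $p=c_{r_1}y_i\ge W/k$.

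Call $i$ *last* if $y_{i+1}<y_i$. For a last bidder, mix these insertions so that the averages satisfy
$$3k\bar p\le\bar W\ \text{ if }y_i>v_i,\qquad 3k\bar p\ge\bar W\ \text{ if }y_i<Av_i.$$
Use this mixture with probability $1/2$ and the default insertion otherwise. All other bidders use the default. Build the ranking by inserting bidders $1,\dots,n$ in turn.

Consider a last bidder $i$. Its top item pays exactly $p$. Later insertions displace only items bidding at most $y_{i+1}$. As values are at most bids, each such item contributes at most $p$ to $W$. So in every outcome, the bidder's payment lies in $[p,kp]$ and its value lies in $[W-kp,W]$. Hence
$$\bar p/2\le P_i\le k\bar p,\qquad(\bar W-k\bar p)/2\le V_i\le\bar W.$$
These bounds give $P_i\le V_i$ if $y_i>v_i$, and $P_i\ge V_i/(6k)$ if $y_i<Av_i$. A bidder with $y_i=v_i$ bids its values, so it is always feasible.

Finally, a bidder $i$ that is not last has $y_i=v_i$. With probability at least $1/2$, the last bidder with the same top bid uses its default insertion. The top item of $i$ then pays $c_{r_1}v_i$. Since $V_i\le kc_{r_1}v_i$, we get $P_i\ge V_i/(2k)$. ∎

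### 3.3 One item per bidder

For budgets, we raise a common bid $x$ from zero and retire bidders into the lowest free positions. Suppose $s$ bidders remain, and let $d\le x$ be the last retired bid, initially zero. Retiring $r$ bidders now would cost them in total
$$g_r(x)=c_sd+x(c_{s-1}+\dots+c_{s-r+1}).$$
We maintain $g_{|D|}(x)\le\sum_{i\in D}B_i$ for every nonempty set $D$ of remaining bidders.

Raise $x$ until an inequality is tight or $x$ reaches the value of a remaining bidder $i$. In the latter case, if nothing is tight, lower $B_i$ until a set containing $i$ is tight. Retire a tight set $D$ at bid $x$.

By majorization, the members of $D$ can be randomly ordered so that each pays exactly its current budget. Only unpaced bidders have had their budgets lowered. The invariant persists because the new $g_r(x)$ equals the old $g_{r+|D|}(x)-g_{|D|}(x)$. There are at most $n$ rounds, and each is computed by sorting budgets.

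For flat ROI auctions, run this procedure with budgets $v_i$ and maximum bids $Av_i$. A paced bidder pays $v_i$, so it bids at least $v_i$, as required. ∎

## 4. Proof of Theorem 1(b,c)

All auctions from now on are flat. As in [HLN], gates occupy different bid scales, and identical items amplify a price. The new ingredients are a fan-out gadget using two items per bidder and relays that tolerate the payments on their own outputs.

### 4.1 The source problem

In Pure-Circuit [DFHM], nodes take values in $\{0,1,\bot\}$, and the values $0,1$ are *pure*.

- A NOR gate has one or two inputs. It outputs $0$ if some input is $1$, and $1$ if all inputs are $0$. With one input it is a NOT gate.
- An NPURIFY gate has one input and two outputs. At least one output is pure. If the input is pure, both outputs equal its negation.

We use the following result, established in the proof of [HLN, Theorem 6.2].

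> Given an acyclic circuit of these gates, with two input nodes $r_1,r_2$ and two designated nodes $q_1,q_2$, it is PPAD-hard to find an assignment that satisfies all gates and has $r_i=q_i$ whenever $q_i$ is pure.

Trees of NPURIFY and NOT gates copy pure values. So we may assume that each node is read at most once, counting feedback.

### 4.2 Walls

**Lemma 5.** Given $w>0$ and $\mu>1$, one can add $O(1+1/(\mu-1))$ bidders with at most two items each, all of whose bids lie in $[w,\mu w]$ in every $\gamma$-equilibrium.

*Proof.* For budgets, use one item of value $w$ with budget $2w/\varepsilon$.

For ROI, we adapt the guards of [HLN]. Choose an integer $g\ge1$ so that $\nu=1+1/g$ satisfies $\nu^3\le\mu$. Add $g+1$ bidders with values $(\nu w,w)$, and let $\alpha$ be their least multiplier. Among their items of each value, all but one pay at least $\alpha$ times that value. Feasibility gives $g\alpha\le g+1$, so $\alpha\le\nu$. A bidder with multiplier above $\nu\alpha$ would pay at least $2\nu w$, exceeding its value. Hence all bids are at most $\nu^3w$. ∎

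We call these bids a *wall at $w$*.

### 4.3 Construction

Put $m=k-1$. Take rationals $\rho>1$ and $1<\mu\le3/2$, and set $\sigma=\mu^2\rho$ and $\varphi=2\mu\sigma^9$. We prove hardness whenever
$$\frac\mu\rho<\varepsilon\qquad\text{and}\qquad\frac{m/\rho+\mu\varphi}{m+\varphi}<\varepsilon.\tag{5}$$

Walls divide the bid axis into *cells*. Each cell has a floor wall and a ceiling wall, which is the floor of the next cell. The ratio of their levels is the cell's *width*.

**Gate bidders.** A gate bidder $u$ has $m_u$ identical *sensor* items in its own cell. Their common bid is $s_u$. The bidder has parameters
$$T_u<L_u<H_u=\mu\rho L_u\le R_u.$$
It is *low* if $s_u\le L_u$ and *high* if $s_u\ge H_u$. These states encode $0$ and $1$, and other bids encode $\bot$. Its *type* is $(\rho L_u/T_u,\ \rho R_u/T_u)$. The type $(\sigma,\sigma^2)$ is *standard*.

If $u$ is read in a cell with floor $F_u$, it also owns one *signal* item. The ratio of its values is chosen so that the signal bids
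$$\mu F_u\cdot\rho s_u/T_u.$$
If $u$ is not read, it has no signal and $F_u=0$.

Put $B_u=m_uT_u+F_u$. For ROI, scale the values of $u$ to sum to $B_u$. For budgets, give it budget $B_u$ and scale the sensor value above $\mu$ times its cell's ceiling. In both models, an unpaced gate bidder has $s_u$ above $\mu$ times that ceiling.

**Ordinary cell.** This cell has floor $F$ and receives one or two signals of a common type $(\ell,r)$. It contains one gate bidder $u$, with
$$T_u=\rho\ell\mu F,\qquad L_u=r\mu F,\qquad R_u=\mu H_u.$$
Its ceiling is $H_u$, so its width is $\sigma r$. The bidder has type $(r/\ell,\sigma r/\ell)$. Standard inputs therefore give a standard output and width $\sigma^3$. A low input bids at most $T_u/\rho$, and a high input bids at least $\mu T_u$.

**Split cell.** This cell receives one standard signal and contains two gate bidders $a,b$. Define $T_a,L_a,H_a$ as in an ordinary cell, but put no wall at $H_a$. Set
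$$T_b=\rho H_a,\qquad L_b=R_a=2T_b,\qquad R_b=\mu H_b.$$
The ceiling is $H_b$, and the width is $2\mu^3\rho^3\sigma^2\le2\sigma^5$. The types of $a$ and $b$ are $(\sigma,2\mu\rho^2\sigma)$ and $(2\rho,2\rho\sigma)$.

A NOR gate is an ordinary cell. An NPURIFY gate is a split cell, followed by two ordinary cells in series on $a$ and one on $b$. Both final outputs are standard. Call all these cells *logic cells*. Each has width at most $2\sigma^5$.

**Layout.** For each feedback wire, create a chain of standard one-input ordinary cells, with bidders $u_1,\dots,u_N$ and $N$ even. Bidder $u_1$ reads $q_i$, each later bidder reads its predecessor, and $u_N$ represents $r_i$.

Stack $N$ blocks from bottom to top. Block $j$ contains the $j$th cell of the first chain, then the $j$th cell of the second chain, then at most one logic cell. Place the logic cells so that all circuit signals travel downward.

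Leave enough blocks between logic cells, and at both ends, that the receiving ceiling of every downward signal is at most $\mu-1$ times the sending floor. For fixed $\mu$, and $\rho$ bounded away from $1$, this takes a constant number of blocks per logic cell.

Only the *relays* $u_1,\dots,u_{N-1}$ send signals upward. Give them $m_u=m$, and give all other gate bidders $m_u=1$. For a relay, $H_u/T_u=\mu\sigma$. Its signal skips one standard cell and at most one logic cell, so
$$F_u/T_u\le\mu\sigma\cdot\sigma^3\cdot2\sigma^5=\varphi.$$
The ratio $(m/\rho+\mu t)/(m+t)$ increases with $t$. Thus (5) and the spacing give, for every gate bidder,
$$m_uT_u/\rho+\mu F_u<\varepsilon B_u.\tag{6}$$

### 4.4 Correctness

Fix a $\gamma$-equilibrium.

**All items stay in their cells.** If $s_u\le T_u/\rho$, then $u$ is paced and, by (6), its bids sum to less than $\varepsilon B_u$. This is impossible. So $s_u>T_u/\rho$, and the signal bids above $\mu F_u$ and pays at least $F_u$. Feasibility now implies:

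> **(R)** No competing bid lies strictly between $T_u$ and $s_u$ when $s_u>T_u$.

Applying (R) to the ceiling wall shows that $s_u$ is at most $\mu$ times the ceiling. Every gate bidder is therefore paced.

In a split cell, $s_b>T_b/\rho=H_a>T_a$, so (R) gives $s_a\le s_b$. If $s_a<s_b$, then (R) for $b$ gives $s_a\le T_b$. If $s_a=s_b$, one of the two sensors pays this bid in every ranking. Hence
$$s_a=s_b\le B_a+B_b\le\mu(T_a+T_b)\le(\mu^{-2}+\mu)T_b\le L_b.\tag{7}$$

Thus $s_u\le R_u$ for every $u$. All sensors and signals in a cell with floor $F$ and ceiling $H$ bid in $(\mu F,\mu H]$. Such an item bidding below $H$ is either priced by another item of the cell or has price at most $\mu F$.

**Ordinary cells.** If an input is high, it bids in $(T_u,L_u]$. By (R), $u$ is low.

Suppose all inputs are low and $u$ is not high. Each sensor then pays at most $T_u/\rho$. If $u$ is not a relay, its total payment is at most $\mu T_u/\rho<\varepsilon B_u$, a contradiction. So ordinary cells without relays implement NOR.

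If $u$ is a relay, (6) shows that its signal sometimes pays more than $\mu F_u$. The next bidder's sensors must then bid no more than this signal, so that bidder is low. It is also low if $u$ is high. Thus **whenever a relay's input is low, its successor is low**.

**Feedback.** If $q_i$ is low, then $u_2,u_4,\dots,u_N$ are low. If $q_i$ is high, then $u_1,u_3,\dots,u_{N-1}$ are low, so $u_N$ is high. The chain therefore copies pure values.

**Split cells.** If $a$ is not high, then $b$ is high. Otherwise the sensor of $b$ would pay at most $H_a=T_b/\rho$, and $b$ would underspend. So at least one of $a,b$ is pure.

A high input makes $a$ low by (R), and hence makes $b$ high. A low input forces $s_a=s_b$, since otherwise $a$ would underspend. Then $a$ is high, and $b$ is low by (7). With the appended inverters, the cell implements NPURIFY.

Every $\gamma$-equilibrium thus decodes to a solution of the source problem.

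### 4.5 Parameters

For (b), take $m=1$ and $\rho=9/8$. As $\mu\downarrow1$, the second fraction in (5) tends to
$$1-\frac1{9\,(1+2(9/8)^9)}<1-\frac1{61}.$$
A fixed $\mu$ close enough to $1$ therefore satisfies (5).

For (c), take $\rho=3/(2\varepsilon)$, $\mu=1.01$ and $k=\lceil(2/\varepsilon)^{10}\rceil$. The first inequality of (5) is clear. The second fraction is at most
$$\frac1\rho+\frac{2\mu^{20}\rho^9}{k}\le\frac{2\varepsilon}3+\frac{\varepsilon}{10}<\varepsilon.$$

A circuit with $g$ gates gives $M=O(kg)$ items, each with polynomial bit length. Taking $\varepsilon=g^{-C}$ gives $M=O(g^{10C+1})$. For a large enough constant $C=C(\delta)$ and large $g$, we have $M^{-1/10+\delta}\ge\varepsilon$. This proves the last assertion. ∎

## 5. Proof of Theorem 1(a)

We reduce from finding $x\in[0,1]^N$ that satisfies a possibly cyclic system of gates $1-x$, $\min(1,x+y)$ and $x^2$, with one gate defining each variable. This problem is FIXP-complete [FGHLP, Proposition 5.6]. A FIXP reduction must recover each source variable as a rational affine function of one output coordinate [EY].

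We represent each variable by a *team* of two-item bidders that are forced to tie. The nonlinearity comes from a tie like that in the irrational example of [HLN]. Obtaining squares from reciprocals follows [Shi, HLY].

### 5.1 A system that tolerates two unknown perturbations

Say that $z_v\in[0,1]$ is *balanced* by a quantity $G$ if $z_v>0$ implies $G\le0$, and $z_v<1$ implies $G\ge0$. Our auction will force every $z_v$ to be balanced by $G_v(z)-\zeta$, where
$$G_v(z)=z_v+\sum_uw_{vu}z_u-e_v-\frac{\chi_v\,\theta}{4(1+z_v)}.\tag{8}$$
We may choose the rationals $w_{vu}\ge0$ and $e_v$, and the flags $\chi_v\in\{0,1\}$. The numbers $\zeta,\theta$ depend on the equilibrium. They are common to all variables and satisfy $|\zeta|,|\theta-1|\le1/100$.

Such systems simulate the source problem, as follows.

**Removing $\zeta$.** Add a variable with $G_0=z_0-1/2$. Then $z_0-1/2=\zeta$. Add this expression to every other $G_v$.

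**Affine gates.** With $\chi_v=0$, the variable $z_v$ now equals $e_v-\sum_u w_{vu}z_u$, clipped to $[0,1]$. This gives complements $1-z$, and hence all clipped affine functions.

**Reciprocals.** With $\chi_v=1$, use the complement of $z_v$ to cancel the first term of (8). Then $z_v$ is balanced by $(\ell-\theta/(1+z_v))/4$, for any affine expression $\ell$ we choose. If $0.6\le\ell\le0.9$, this forces $1+z_v=\theta/\ell$.

**Squares.** For $x\in[0,1]$, compute
$$\ell=\frac14\left(\frac\theta{3/4+x/8}+\frac\theta{3/4-x/8}\right)=\frac{24\theta}{36-x^2},\qquad x^2=36-24\,\frac\theta\ell.$$
All three denominators of $\theta$ lie in $[0.6,0.9]$. The unknown $\theta$ cancels. Products follow by polarization.

**Readout.** Parameters $C\ge1$ and $0<\delta<1$ will be fixed below. For each source variable $x$, put $\hat x=(1+2x)/4$ and add a variable
$$z^x=\hat x+\zeta(1-\delta+\delta\hat x)/C\in[0,1].\tag{9}$$
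This is affine in $x$, $z_0$ and $z_0x$, with coefficients of absolute value at most $1$. Write each resulting term $cz$ in (8) as $(2+c)z+2(1-z)-2$.

The pattern of positive weights is then independent of $C$ and $\delta$, as is an upper bound on the weights. Each of these weights is within $\delta$ of its value at $\delta=0$, which is positive.

### 5.2 The auction

Let $\Gamma>0$ be small, and put $\delta=\Gamma^2$. In this section a wall is a single item. Each *active* bidder has two *nominal bids* and a budget $B$. Section 5.4 realizes the following property in both models.

> **(N)** Each exact equilibrium has a number $\xi$, with $|\xi|\le\delta/(1000C)$, such that the following holds after all bids are multiplied by $1+\xi$. Every wall bids exactly its prescribed level. Each active bidder bids a multiple $\beta$ of its nominal bids and pays at most $(1+\xi)B$, with equality if $\beta<2$. All other items bid above twice the largest cell scale.

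The team of $v$ has $n_v$ members. Each member owns one *hub item* and one *port*. The hub items have nominal bid $h_v$. They share a cell of scale $h_v$, which has a wall at $h_v-\Gamma$.

Ports lie in the following cells. Each cell has a scale $s$, and each port has a *reference price* $p$.

| Cell | Nominal port bids | Walls | $p$ |
|---|---|---|---|
| Lower stop | $s$ | $(1-\delta)s$ and $(1-\delta)s-\Gamma$ | $s$ |
| Upper stop | $s$ | $s$ and $s-\Gamma$ | $s-\Gamma$ |
| Wire $u\to v$ | $s$ for $u$; $(1+2\delta)s$ for $v$ | $(1-2\delta)s$ | $s$ |
| Reciprocal | $s$ | $d=(1-2\delta)s$ | $s$ |
| Padding | $(1+2\delta)s$ | $s$ | $s$ |

Every cell, including the hubs, also has a ceiling wall at $1+\eta$ times its scale. Each team has both stops and one padding cell, and has a reciprocal cell if $\chi_v=1$. Each positive weight $w_{vu}$ uses two wire cells. These counts determine $n_v\ge3$.

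A reciprocal cell also contains an active *helper*. Its nominal bids are $(s,(1-\delta)s)$, and its budget is
$$B'_v=2d+\frac{\delta s^2}{2d}.$$
Put $B'_v=0$ if $\chi_v=0$.

A team member with reference price $p$ has budget
$$h_v+p-\Gamma/n_v+b_v,\tag{10}$$
where $b_v=O(\delta)$ is specified below. Let $B_v$ be the team's total budget.

**Choosing the scales.** First work at $\Gamma=\delta=0$.

1. Choose numbers $a_v>0$. If $\chi_v=0$, set $(n_v-1)h_v=a_v$. Otherwise set both $(n_v-1)h_v$ and the reciprocal scale to $a_v/2$.
2. Choose $C$ so large that the padding scales in step 4 will be positive. This is possible because the weights are bounded independently of $C$.
3. Split each positive $a_vw_{vu}$ into two positive wire scales.
4. Choose stop scales in $(0,1)$. Determine each padding scale by
$$B_v+\delta B'_v=Ca_v.\tag{11}$$

By avoiding polynomially many values at each choice, make all scales distinct. Choose $0<\eta<1/10$ so that the intervals $[(1-5\eta)s,(1+5\eta)s]$ are disjoint.

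Finally choose $\Gamma$. To maintain step 3 and (11), adjust the wire scales by $O(\delta)$ and the padding scales by $O(\Gamma)$.

The constants in $O(\cdot)$ may depend on the earlier choices but not on $\Gamma$. They have polynomial bit length. So a rational $\Gamma$ of polynomial bit length is small enough for every comparison below.

### 5.3 Correctness under (N)

**Items stay in their cells.** An active bidder's budget and its total nominal bid both equal the sum of its two scales, up to $O(\Gamma)$. If $\beta<1-\eta$, it underspends. If $\beta>1+2\eta$, both its items exceed their ceilings and it overspends. So $1-\eta\le\beta\le1+2\eta$. Different cells do not interleave, and every active bidder pays exactly $(1+\xi)B$.

From the table, a port pays at most $p+O(\delta)$ if its owner has $\beta<1$. It pays at least $p-O(\delta)$ if $\beta\ge1$.

**Each team ties.** Let $\beta$ be the least multiplier in team $v$. Suppose only a proper subset $S$ of the team attains it.

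If $\beta\ge1$, a member outside $S$ pays at least $h_v+p-O(\delta)$. By (10), it overspends.

If $\beta<1$, the hub items of $S$ pay at most $|S|h_v-\Gamma$ in total, because the last of them pays at most $h_v-\Gamma$. Then $S$ underspends by at least $\Gamma/n_v-O(\delta)>0$.

Hence the team has a common multiplier $\beta_v$. If $\beta_v<1-\delta$, its lower stop pays at most $p-\Gamma$, and the team underspends. If $\beta_v>1$, its upper stop pays at least $p+\Gamma$, and the team overspends. We may therefore write
$$\beta_v=1-\delta+\delta z_v,\qquad z_v\in[0,1].$$

**Linear payments.** The payments of team $v$ outside the reciprocal cell are as follows.

- The hub items pay $(n_v-1)\beta_vh_v+h_v-\Gamma$ in total.
- An incoming wire port from $u$ pays $s\beta_u$.
- Outgoing wire ports and the padding port pay their wall levels.
- The lower stop pays $(1-\delta)s$, or possibly less if $z_v=0$.
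- The upper stop pays $s-\Gamma$, or possibly more if $z_v=1$.

**The reciprocal payment.** Let $b=\beta_vs$ be the port's bid, so $b-d=\delta s(1+z_v)$. The helper must pay $2d+\kappa$, where
$$\kappa=\frac{\delta s^2}{2d}+\xi B'_v=\theta\,\frac{\delta s^2}{2d}.$$
This defines $\theta$. It is the same in all reciprocal cells, because $B'_v/s$ and $d/s$ are. Also $|\theta-1|\le1/100$, so $0<\kappa<b-d$.

If the helper's top bid were below $b$, it would pay at most $2d$. If it were above $b$, it would pay at least $b+d$. So it ties with the port and goes first with probability $\kappa/(b-d)$. In that event the port pays $(1-\delta)b$, the helper's second bid. Otherwise the port pays $b$. Its expected payment is
$$b-\frac{\delta b\kappa}{b-d}=\beta_vs-\frac{\delta a_v\theta}{4(1+z_v)}-\delta\kappa.$$

**The team equation.** Summing these payments gives
$$K_v+\delta a_vG_v(z)-\xi\delta B'_v+E_v.$$
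Here $E_v$ is the correction at the stops, so $E_v\ge0$ if $z_v>0$ and $E_v\le0$ if $z_v<1$. The constant $K_v$ is a rational number determined by the construction, and
$$K_v=n_vh_v-\Gamma+\sum p+O(\delta).$$

Define $b_v$ in (10) by requiring $B_v=K_v$. Then $b_v=O(\delta)$, and $b_v$ does not depend on the padding scale. Equating the team's payment to $(1+\xi)B_v$ and using (11) gives
$$\delta a_v\,(G_v(z)-\zeta)+E_v=0,\qquad\zeta=C\xi/\delta.$$
Thus every $z_v$ is balanced by $G_v(z)-\zeta$, and the source gates hold.

For a readout variable, (9) gives $\beta=(1+\xi)(1-\delta+\delta\hat x)$. Its actual bids are therefore $1-\delta+\delta\hat x$ times its nominal bids. So $x$ is a rational affine function of one actual multiplier.

### 5.4 Realizing (N)

**Budgets.** Make each wall a one-item bidder whose value is the wall level and whose budget is twice that. Give active bidders values equal to twice their nominal bids. Then (N) holds with $\xi=0$.

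**ROI.** Give each active bidder values proportional to its nominal bids and summing to $B$. Let $W$ exceed all these budgets and twice every scale.

Use Lemma 5 to add bids in $[W,8W]$. An item bidding above $8W$ pays at least $W$. So no active bidder bids that high, and all active bidders are paced.

Let $g\ge2$ be the number of walls in Section 5.2, and let $D$ be a large number. For each wall level $w$, add a *keeper* with values $(D,\ w(g-1)/g)$. Let $\alpha$ be the least keeper multiplier.

All but one of the keepers' large items pay at least $\alpha D$. Thus $(g-1)\alpha D\le g(D+W)$, and $\alpha\le3<A$. A keeper with a higher multiplier pays at least $D$ on its large item, so its small item cannot bid above $8W$. Consequently, only the keepers' large items bid above $8W$.

Suppose exactly $t$ keepers have multiplier $\alpha$. They are paced. Summing their ROI equalities gives
$$|(t-1)\alpha-t|\le16gW/D.$$
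For large $D$, this forces $t\ge2$ and $\alpha>1+W/D$. A keeper with a higher multiplier would then overspend, so $t=g$.

Every wall therefore bids $\omega$ times its prescribed level, where $\omega=\alpha(g-1)/g$ satisfies $|\omega-1|\le16W/D$. Put $1+\xi=1/\omega$. A value of $D$ with polynomial bit length gives (N).

Every bidder in either construction owns at most two items. This proves Theorem 1(a). ∎

## References

- **[CD]** X. Chen, X. Deng. Matching algorithmic bounds for finding a Brouwer fixed point. *J. ACM*, 2008.
- **[DFHM]** A. Deligkas, J. Fearnley, A. Hollender, T. Melissourgos. Pure-Circuit: tight inapproximability for PPAD. *J. ACM*, 2024.
- **[DLPST]** Dütting, Li, Paes Leme, Spendlove, Teng. Autobidding equilibria in sponsored shopping. arXiv:2602.21966.
- **[EY]** K. Etessami, M. Yannakakis. On the complexity of Nash equilibria and other fixed points. *SIAM J. Comput.*, 2010.
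- **[FGHLP]** A. Filos-Ratsikas, Y. Giannakopoulos, A. Hollender, P. Lazos, D. Poças. On the complexity of equilibrium computation in first-price auctions. *SIAM J. Comput.*, 2023.
- **[HLN]** K. A. Hansen, Y. Li, X. Nie. Complexity of autobidding equilibria in GSP sponsored shopping. arXiv:2610.13716.
- **[HLY]** Y. Huang, Z. Liu, Y. Yan. On the complexity of exact autobidding equilibria. arXiv:2611.04475.
- **[HLYW]** Y. Huang, Z. Liu, Y. Yan, Z. Wang. GSP autobidding equilibria with few advertisers or slots. arXiv:2610.29310.
- **[MOA]** A. Marshall, I. Olkin, B. Arnold. *Inequalities: Theory of Majorization and Its Applications*, 2nd ed. Springer, 2011.
- **[Shi]** N. Shimizu. FIXP-completeness in second-price auctions. arXiv:2611.00543.
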